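# The structure of semialgebraic groups over real closed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected semialgebraic group over an arbitrary real closed field $R$. We prove that its o-minimal universal cover is an open normal subgroup of the universal cover of $H(R)^0$, for an algebraic group $H$ that is unique up to isogeny. Barriga proved such an embedding for definably compact $G$ and asked whether it holds for all abelian $G$. We determine which open subgroups and which lattices occur, and we describe all homomorphisms. We also prove the Eleftheriou–Peterzil conjecture for locally definable abelian groups in real closed fields, and answer a question of Pillay on Nash groups over $\mathbb R$.

## 1. Introduction

Throughout, $R$ is a real closed field. Connectedness, paths, homotopies and coverings are meant in the semialgebraic sense. The letters $H,H_i$ denote Zariski-connected algebraic groups over $R$, and $\widetilde H$ is the o-minimal universal cover of $H(R)^0$.

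### Previous results

Hrushovski and Pillay proved that a semialgebraic group is locally isomorphic to some $H(R)$, and that a connected affine Nash group is isogenous to some $H(R)^0$ [HP1, HP2]. Montenegro, Onshuus and Simon proved that torsion-free semialgebraic groups embed in algebraic groups [MOS].

Over $\mathbb R$, the local isomorphism presents every connected semialgebraic group as a Lie group $\widetilde H/\Gamma$. Pillay [P2, §2.2] asks which discrete subgroups $\Gamma$ occur, and reports unpublished work with Starchenko on the commutative case.

Over a non-archimedean field the local isomorphism may be defined only on an infinitesimal neighbourhood, so the classical monodromy argument fails. For $R$ sufficiently saturated, Barriga [B1] proved that $\widetilde G$ is an open locally definable subgroup of some $\widetilde H$ when $G$ is connected, abelian and definably compact. She later removed commutativity, keeping definable compactness [B2, Theorem 3.3]. For non-compact abelian $G$ she described $\widetilde G$ as an extension of two such groups [B2, Theorem 3.4], and left the embedding open [B2, Question 1.3].

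Eleftheriou and Peterzil [EP1, Conjecture A] conjectured that every connected abelian definably generated group in an o-minimal structure is divisible and contains a definable generic set. Baro, Eleftheriou and Peterzil [BEP] proved this for semialgebraically generated *subgroups of abelian semialgebraic groups*.

### Terminology

An *ls group* (locally semialgebraic group) is a group $U$ presented as an increasing union of semialgebraic sets $U_1\subseteq U_2\subseteq\cdots$ of bounded dimension. Multiplication and inversion on each $U_m$ are required to be semialgebraic maps into some $U_{m'}$.

A subset of $U$ is *bounded* if it lies in some $U_m$. In particular, a semialgebraic group is bounded in itself. Semialgebraic subsets of $U$ are by definition bounded. A *morphism* is a homomorphism that maps each $U_m$ semialgebraically into a bounded set. For $\aleph_1$-saturated $R$ these are the usual locally definable groups and homomorphisms.

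We write $X^m$ for the $m$-fold product set. For semialgebraic $X$, the group $\langle X\rangle$ is presented by the sets $(X\cup X^{-1}\cup\{e\})^m$. We call $U$ *semialgebraically generated* if $U=\langle X\rangle$ as ls groups.

A subgroup $\Gamma\le U$ is *discrete* if it meets every bounded set in a finite set. It is a *lattice* if also $U=S\Gamma$ for some semialgebraic $S$. In that case every bounded set lies in finitely many translates $S\gamma$. If $\Gamma$ is a central lattice, then $U/\Gamma$ is a semialgebraic group: equality and multiplication of classes in $S$ involve only the finite sets $\Gamma\cap S^{-1}S$ and $\Gamma\cap S^{-1}S^2$.

**Definition.** A subgroup $W\le\widetilde H$ is *full* if $W=\langle X\rangle$, where $X$ is a connected open semialgebraic neighbourhood of $e$ with $X\cdot Z(\widetilde H)=\widetilde H$.

The last condition is vacuous for commutative $H$.

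An isogeny $\alpha:H_0\to H_1$ induces an isomorphism $\widetilde\alpha:\widetilde H_0\to\widetilde H_1$. A morphism $\widetilde H_1\to\widetilde H_2$ is *algebraic* if it equals $\widetilde\beta\circ\widetilde\alpha^{-1}$ for such an $\alpha$ and a homomorphism of algebraic groups $\beta:H_0\to H_2$. We call $H_1,H_2$ *isogenous* if they admit isogenies from a common $H_0$.

### New results

**Theorem A.** *Let $R$ be any real closed field.*

1. *For every connected semialgebraic group $G$ there is an $H$, unique up to isogeny, such that $\widetilde G$ is isomorphic to a full subgroup of $\widetilde H$.*
2. *Conversely, every full subgroup $W\le\widetilde H$ is simply connected and has a central lattice. It is normal, and $\widetilde H/W$ is a $\mathbb Q$-vector space. Thus the connected semialgebraic groups are exactly the quotients $W/\Gamma$ of full subgroups by central lattices.*
3. *For each full $W$ there is a homomorphism $\lambda:Z(W)\to\mathbb R^k$ such that the central lattices of $W$ are exactly the subgroups that $\lambda$ maps, with finite kernel, onto a lattice of $\mathbb R^k$.*
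4. *Let $W_i=\langle X_i\rangle\le\widetilde H_i$ be full, with central lattices $\Gamma_i$. The semialgebraic homomorphisms $W_1/\Gamma_1\to W_2/\Gamma_2$ are exactly the maps induced by algebraic morphisms $F:\widetilde H_1\to\widetilde H_2$ such that $F(\Gamma_1)\subseteq\Gamma_2$ and $F(X_1)$ is a bounded subset of $W_2$.*

In the definably compact case, $W$ can be dropped from the data.

**Theorem B.** *If $W_1/\Gamma_1$ is definably compact, then the condition on $F(X_1)$ in Theorem A(4) follows from $F(\Gamma_1)\subseteq\Gamma_2$. In particular, a definably compact connected semialgebraic group is determined by $H$ and the finitely generated subgroup $\Gamma\le\widetilde H$.*

**Theorem C.** *Let $U$ be a connected ls group.*

1. *There are an $H$ and a morphism $\rho:\widetilde U\to\widetilde H$ with invertible differential.*
2. *$U$ covers a semialgebraic group if and only if it is semialgebraically generated and $U=S\cdot Z(U)$ for some bounded $S$.*
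3. *If $U$ is abelian, then $U$ is divisible and $\rho$ is injective.*

Parts (2) and (3) prove the Eleftheriou–Peterzil conjecture for all locally definable abelian groups in a real closed field. We make no claim about proper o-minimal expansions.

Over $\mathbb R$ we obtain an explicit answer to Pillay's question. A torsion-free semialgebraic subgroup $N\le Z(H)(\mathbb R)$ is a vector group as a Lie group, so we identify it with its lift to $\widetilde H$.

**Theorem D.** *Let $R=\mathbb R$, and let $\Gamma$ be a discrete central subgroup of the Lie group $\widetilde H$. The following are equivalent.*

- *There is a Lie isomorphism, Nash near $e$, from $\widetilde H/\Gamma$ to a semialgebraic group.*
- *There is a torsion-free semialgebraic subgroup $N\le Z(H)(\mathbb R)$, containing $(Z(H)\cap[H,H])^0(\mathbb R)$, such that $\Gamma$ maps injectively onto a discrete cocompact subgroup of $Z(\widetilde H)/N$.*

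The main new step is Theorem 4.1. A local homomorphism *into an algebraic group* extends to the universal cover, however small its domain. This removes the need for the generic neighbourhoods used in [B1, B2].

## 2. Preliminaries

We use cell decomposition, definable choice, and the inverse function theorem and identity principle for Nash maps over $R$ [BCR]. The next two lemmas adapt Pillay's construction of the group manifold [P1]. In both, $U$ is an ls group of dimension $n$.

**Lemma 2.1.** *Let $X,V\subseteq U$ and $O\subseteq VX$ be semialgebraic, with $\dim V=n$ and $\dim(VX\setminus O)<n$. Then finitely many left translates of $O$ cover $X$.*

*Proof.* For each $x\in X$, the set $\{v\in V:vx\notin O\}$ has dimension less than $n$. Hence
$$\{(x,v_0,\dots,v_n)\in X\times V^{n+1}: v_ix\notin O\text{ for all }i\}$$
has dimension at most $n+(n+1)(n-1)<\dim V^{n+1}$. Choose $(v_i)$ outside its projection to $V^{n+1}$. Then $X\subseteq\bigcup_i v_i^{-1}O$. ∎

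**Lemma 2.2.** *$U$ has a Nash group structure with semialgebraic charts, with the following properties.*

1. *Apart from a set of dimension less than $n$, every semialgebraic subset is a finite disjoint union of connected charts.*
2. *Every bounded set is covered by finitely many charts.*
3. *Every morphism is Nash.*

*Proof.* Call a semialgebraic injection from a nonempty open subset of $R^n$ into $U$ a *patch*. Let $c_1,c_2$ be patches. The map $(x,y)\mapsto c_1(x)c_2(y)$ is injective in each variable, and its image has dimension at most $n$. By cell decomposition, near every $(x_0,y_0)$ outside a semialgebraic set of dimension less than $2n$ we have
$$c_1(x)c_2(y)=c_3(\mu(x,y)),\tag{2.1}$$
where $c_3$ is a patch and $\mu$ is Nash with both partial Jacobians invertible.

Put $c=c_1(x_0)^{-1}c_3\,c_2(y_0)^{-1}$. Then
$$c(\mu(x,y_0))\,c(\mu(x_0,y))=c(\mu(x,y)).$$
By the inverse and implicit function theorems, multiplication and inversion are Nash near $e$ in the patch $c$. The left translates of a small symmetric neighbourhood $V$ of $e$ in this patch therefore form a Nash atlas. A right translation that is Nash at one point is Nash everywhere, since it commutes with left translations. In particular, right translations by elements of $V$ are Nash diffeomorphisms.

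Now apply (2.1) with $c_1$ arbitrary and $c_2$ the chart $V$. Setting $x=x_0$ shows that $c_3$ is locally a chart. Setting $y=y_0$ then shows that $c_1$ is a chart near $x_0$. So every patch is a chart outside a set of dimension less than $n$, which gives (1).

Applied to the patch $v\mapsto vg$, this shows that every right translation is Nash. Hence $U$ is a Nash group. Lemma 2.1 gives (2). Finally, a morphism is Nash at some point, hence everywhere by translation. ∎

Suppose $U$ is connected, that is, path connected. Every bounded set then lies in a connected open semialgebraic neighbourhood of $e$: cover it by finitely many connected charts and join these to $e$ along paths. An open semialgebraic subgroup of $U$ is closed, so it equals $U$. Two morphisms $f_1,f_2$ on $U$ with the same differential at $e$ are equal, because $x\mapsto f_1(x)f_2(x)^{-1}$ has zero differential. In particular $Z(U)=\ker\operatorname{Ad}$.

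We use two standard facts, neither of which requires saturation.

**Coverings** [EEP]. A connected ls group $U$ has a universal covering morphism $\widetilde U\to U$ with the usual lifting properties. Its kernel $\pi_1(U)$ is discrete and central, and is finitely generated if $U$ is semialgebraic. Every locally semialgebraic covering of a simply connected ls group is trivial.

**Fibrations** [BMO, Corollary 2.4]. A surjective homomorphism of semialgebraic groups has the semialgebraic homotopy lifting property.

If $\Gamma$ is a central lattice in $U$, then $U\to U/\Gamma$ is a covering. Indeed, a semialgebraic section is continuous on a dense open set, and Lemma 2.1 applies. Conversely, if a connected $U$ covers a semialgebraic group, the kernel is a finitely generated central lattice.

## 3. Local algebraization

For semialgebraic groups the next proposition is due to Hrushovski and Pillay. We need it for all ls groups, so we give a proof that uses only the germ of the group law. Step 1 is a differential version of a step in Hrushovski's group configuration argument.

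**Proposition 3.1.** *For every ls group $U$ there are an $H$ and a germ of a Nash homomorphism $\phi:(U,e)\to(H(R),e)$ with invertible differential.*

*Proof.* Take coordinates $t_1,\dots,t_n$ centred at $e$. Let $M$ be the fraction field of the ring of Nash germs at $e$. It is algebraic over $R(t)$ and embeds in $\operatorname{Frac}R[[t]]$ [BCR, §8.1]. Let $M_2$ be the corresponding field for $U\times U$, in variables $(x,y)$.

For subfields $A,B\subseteq M$ containing $R$, let $A_xB_y\subseteq M_2$ be the field generated by all $a(x)$ and $b(y)$ with $a\in A$, $b\in B$. Functions of $x$ and functions of $y$ are linearly disjoint over $R$, so $A_xB_y=\operatorname{Frac}(A\otimes_RB)$.

Let $\xi_i$ and $\eta_i$ be the left- and right-invariant vector fields equal to $\partial/\partial t_i$ at $e$. Let $L\subseteq M$ be generated over $R$ by all $t_j$, $\xi_it_j$, $\eta_it_j$ and their composites with the group inversion. Then $L$ is finite over $R(t)$ and stable under inversion. Differentiating minimal polynomials shows that it is stable under all $\xi_i$ and $\eta_i$. Define the field
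$$K=\{g\in M: g(xy)\in L_xL_y\}.$$
It is stable under $\xi_i$ (differentiate in $y$), under $\eta_i$ (differentiate in $x$), and under inversion (replace $(x,y)$ by $(y^{-1},x^{-1})$).

*Step 1: $M$ is algebraic over $K$.* The derivations $\delta_i=\xi_i^{(x)}-\eta_i^{(y)}$ preserve $L_xL_y$. In the coordinates $(x,xy)$ they span the derivatives in the first variable. Their common constants in $M_2$ are therefore exactly the functions $g(xy)$ with $g\in M$.

Given $f\in M$, consider the monic minimal polynomial of $f(xy)$ over $L_xL_y$. Applying $\delta_i$ to the relation it defines gives a relation of smaller degree. So $\delta_i$ kills all its coefficients. These coefficients thus have the form $g(xy)$ with $g\in K$, and $f$ is algebraic over $K$.

*Step 2: if $g\in K$, then $g\in L$ and $g(xy)\in K_xK_y$.* Taylor expansion in $y$ embeds $M_2$ in $\operatorname{Frac}M[[y]]$. The element $g(xy)$ lies in $M[[y]]$ and has constant term $g$. Its coefficients are $R$-linear combinations of iterated $\xi$-derivatives of $g$. Hence $g(xy)\in K[[y]]$.

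By definition of $K$ there is a relation
$$g(xy)\sum_j a_j(x)b_j(y)=\sum_j c_j(x)b_j(y)\tag{3.1}$$
with $a_j,b_j,c_j\in L$, the $b_j$ linearly independent over $R$, and $a_1=1$. After multiplication by a common denominator of the $b_j(y)$, this is an identity in $M[[y]]$.

Apply an $L$-linear projection $M\to L$ coefficientwise and compare the result with (3.1). This shows that $g(xy)\in L[[y]]$, so $g\in L$.

Apply instead a $K$-linear projection $M\to K$. We obtain a relation (3.1) with $a_j,c_j\in K$ and still $a_1=1$. So $g(xy)\in K_xL_y$. Now repeat this argument with $x$ and $y$ exchanged, using the $\eta_i$ and choosing the linearly independent functions of $x$ in $K$. This gives $g(xy)\in K_xK_y$.

*Step 3: construction of $H$.* By Steps 1 and 2, $K$ is finitely generated of transcendence degree $n$. It is regular over $R$, since it embeds in $\operatorname{Frac}R[[t]]$. The map $g\mapsto g(xy)$ defines a generically associative rational law on a variety with function field $K$. Both maps $(u,v)\mapsto(u,uv)$ and $(u,v)\mapsto(uv,v)$ are birational, because $K$ is stable under inversion and
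$$g(y)=g(x^{-1}\cdot xy),\qquad g(x)=g(xy\cdot y^{-1}).$$
By Weil's theorem [W], such a law is birationally equivalent over $R$ to that of a connected algebraic group $H$.

The inclusion $R(H)=K\subseteq M$ gives a Nash map $\psi$ into $H(R)$, defined on a dense open part of a neighbourhood of $e$. It satisfies $\psi(xy)=\psi(x)\psi(y)$ on a dense open set near $(e,e)$. Its differential is generically invertible, since $K$ has transcendence degree $n$.

Choose $b$ near $e$ such that $d_b\psi$ is invertible and $\psi(xb)=\psi(x)\psi(b)$ for a dense open set of $x$ near $e$. Then $\phi(x)=\psi(xb)\psi(b)^{-1}$ is Nash near $e$, has invertible differential, and agrees generically with $\psi$. By continuity it is a local homomorphism. ∎

## 4. Continuation of local homomorphisms

**Theorem 4.1.** *Let $U$ be a simply connected ls group. Every germ of a Nash homomorphism $\phi:(U,e)\to(H(R),e)$ extends uniquely to a morphism $U\to H(R)^0$. This morphism lifts to $\widetilde H$.*

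The target must be algebraic. As noted in [B2], the local isomorphism from $(R,+)$ to $[0,1)$ with addition modulo $1$ does not extend.

*Proof.* Let $\omega_U,\omega_H$ be the left Maurer–Cartan forms. A *solution* on an open semialgebraic set $O\subseteq U$ is a semialgebraic Nash map $f:O\to H(R)$ satisfying
$$f^*\omega_H=d_e\phi\circ\omega_U.$$
Solutions have three properties.

- **(i)** $\phi$ is a solution near $e$. If $f$ is a solution on $O$, then $x\mapsto hf(u^{-1}x)$ is a solution on $uO$, for all $h\in H(R)$ and $u\in U$. So solutions exist near every point.
- **(ii)** Two solutions on a connected set differ by left multiplication by a constant, since $f_1f_2^{-1}$ has zero differential.
- **(iii)** A Nash map on a connected set that is a solution on a nonempty open subset is a solution everywhere, by the identity principle.

*Step 1: every connected chart $O$ has a dense open semialgebraic subset carrying a solution.*

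Regard $O$ as a subset of $R^n$. Take a solution on a small open subset of $O$, and let $\Sigma\subseteq\mathbb A^n\times H$ be the Zariski closure of its graph. Then $\dim\Sigma=n$. So $\Sigma(R)\to R^n$ has finite fibres outside a set of dimension less than $n$.

By cell decomposition there are disjoint connected open semialgebraic sets $C_1,\dots,C_r$, with dense union in $O$, such that over each $C_i$ the set $\Sigma(R)$ is a finite, possibly empty, disjoint union of graphs of Nash maps. Call these maps *branches*. Call $C_i$ *good* if one of its branches is a solution.

If a solution on a nonempty open subset of $C_i$ has its graph in $\Sigma$, then it agrees locally with a branch, and $C_i$ is good by (iii). In particular some $C_i$ is good.

Suppose $C_i$ is good, with solution branch $f$, and that $x\in O$ lies in the closures of both $C_i$ and $C_j$. Take a solution $g$ on a ball $B\subseteq O$ around $x$. By (i) and (ii) we may assume that $g=f$ on a small ball inside $B\cap C_i$. By the identity principle, the whole graph of $g$ lies in $\Sigma$. Since $B$ meets $C_j$, the set $C_j$ is good.

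The finitely many closures of the $C_i$ cover the connected set $O$. Hence every $C_i$ is good, which proves Step 1.

*Step 2: every bounded set is covered by finitely many connected domains of solutions.*

Let $X$ be semialgebraic and let $V$ be a chart. By Lemma 2.2(1) and Step 1, there is a solution on an open set $O\subseteq VX$ with $\dim(VX\setminus O)<n$. Apply Lemma 2.1 and (i), and pass to connected components.

*Step 3: monodromy.*

By Step 2 there are countably many solutions $f_i$ on connected sets $O_i$, such that each bounded set is covered by finitely many $O_i$. Each $f_if_j^{-1}$ is constant on each of the finitely many components of $O_i\cap O_j$. These constants generate a countable subgroup $\Delta\le H(R)$.

The germs of the maps $hf_i$, for $h\in\Delta$, form a locally semialgebraic covering space of $U$, trivial over each $O_i$. Since $U$ is simply connected, this covering has a section. So there is a map $f:U\to H(R)$ that equals some $h_if_i$ on each $O_i$. It is semialgebraic on semialgebraic sets.

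Multiply $f$ on the left so that $f(e)=e$. By (ii), $f=\phi$ near $e$. For fixed $u$, both $x\mapsto f(ux)$ and $x\mapsto f(u)f(x)$ are solutions on every connected open semialgebraic neighbourhood of $e$. They agree at $e$, so they are equal. Thus $f$ is a morphism. It is determined by its differential, and it lifts to $\widetilde H$ because $U$ is simply connected. ∎

Applying Proposition 3.1 and Theorem 4.1 to $\widetilde U$ proves **Theorem C(1)**.

**Proposition 4.2.** *Every morphism $F:\widetilde H_1\to\widetilde H_2$ is algebraic. If its differential is invertible, then $H_1$ and $H_2$ are isogenous.*

*Proof.* $F$ induces a Nash local homomorphism $\phi:B\to H_2(R)$ on a connected neighbourhood $B$ of $e$ in $H_1(R)$. Let $H_0\subseteq H_1\times H_2$ be the Zariski closure of its graph. It has dimension $\dim H_1$. By the identity principle it is irreducible and does not change when $B$ is shrunk. Hence it is closed under multiplication and inversion.

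So $H_0$ is a connected algebraic subgroup, and its Lie algebra is the graph of $d_e\phi$. The first projection $\alpha$ is therefore an isogeny. If $\beta$ is the second projection, then $F=\widetilde\beta\circ\widetilde\alpha^{-1}$, because the differentials agree. If $d_e\phi$ is invertible, then $\beta$ is also an isogeny. ∎

## 5. Injectivity

The first lemma is known; compare [BEM, Proposition 5.14]. The second is the usual homogenization of a quasimorphism.

**Lemma 5.1.** *If $A$ is a connected abelian semialgebraic group, then $\widetilde A$ is a $\mathbb Q$-vector space.*

*Proof.* The group $\widetilde A$ is abelian because its adjoint representation is trivial. Multiplication by $m\ge1$ on $A$ has invertible differential. It is therefore surjective with finite kernel, hence a covering. Its lift to $\widetilde A$ is an automorphism, and this lift is multiplication by $m$. ∎

**Lemma 5.2.** *Let $\Gamma$ be a finitely generated central lattice in an ls group $U$. There is a map $\lambda:U\to\Gamma\otimes\mathbb R$ such that:*

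- *$\lambda(x^m)=m\lambda(x)$ for all $m\ge0$;*
- *a subset of $U$ is bounded if and only if its image is bounded in norm;*
- *if $U$ is abelian, then $\lambda$ is a homomorphism.*

*Proof.* Choose a bounded set $S$ of coset representatives and put $q(s\gamma)=\gamma\otimes1$. A set is bounded exactly when it lies in finitely many $S\gamma$, that is, when $q$ is bounded on it. Since $\Gamma\cap S^{-1}S^2$ is finite, there is a constant $c$ with
$$\|q(xy)-q(x)-q(y)\|\le c.$$
Hence $\lambda(x)=\lim_m q(x^m)/m$ exists and satisfies $\|\lambda-q\|\le c$. The three assertions follow. ∎

**Lemma 5.3.** *The group $(Z(H)\cap[H,H])^0$ is unipotent. The centre of $\widetilde H$ has no nontrivial divisible torsion subgroup.*

*Proof.* Let $H_{\rm aff}$ be the largest connected affine subgroup of $H$. By Rosenlicht [Ro], $H=Z(H)H_{\rm aff}$, so $[H,H]=[H_{\rm aff},H_{\rm aff}]$.

Over $\overline R$, take a torus in $Z(H)\cap[H,H]$ and a faithful representation of $H_{\rm aff}$. The weight spaces of the torus are $H_{\rm aff}$-stable, and commutators have determinant $1$ on each of them. So all weights are trivial, and the torus is trivial. This proves the first assertion. In characteristic zero it follows that $Z(H)\cap[H,H]$ has only finitely many torsion points.

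Let $T\le Z(\widetilde H)$ be divisible and torsion, and let $p:\widetilde H\to H(R)^0$ be the covering. Since $H(R)^0$ is Zariski dense, $p(T)\subseteq Z(H)$. Put $A=H/[H,H]$. By Lemma 5.1, the morphism $\widetilde H\to\widetilde A$ kills $T$, so $p(T)\subseteq[H,H]$.

Thus $p(T)$ is finite and divisible, hence trivial. Then $T$ is a divisible subgroup of the finitely generated abelian group $\ker p$. So $T$ is trivial. ∎

**Proposition 5.4.** *Let $G$ be connected and semialgebraic, and let $\rho:\widetilde G\to\widetilde H$ be a morphism with invertible differential. Then $\rho$ is an isomorphism onto a full subgroup $W$. Moreover $W$ is normal, and $\widetilde H/W$ is a $\mathbb Q$-vector space.*

*Proof.* Identify the Lie algebras through $d\rho$, so that $\operatorname{Ad}\circ\rho=\operatorname{Ad}$. Put $Q=\operatorname{Ad}(G)$. The preimage of $Q$ in $H(R)^0$ is an open semialgebraic subgroup. Hence also $Q=\operatorname{Ad}(H(R)^0)$.

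The two adjoint maps lift to morphisms $a:\widetilde G\to\widetilde Q$ and $a':\widetilde H\to\widetilde Q$, with $a'\rho=a$. Both are surjective, by path lifting. Let $C$ and $C'$ be their kernels.

An element of $C$ is represented by a path in $G$ whose image in $Q$ is a null-homotopic loop. Lifting the homotopy shows that this path is homotopic, with fixed endpoints, to a path in $\ker\operatorname{Ad}=Z(G)$. Thus $C$ is the image of $\widetilde{Z(G)^0}\to\widetilde G$. So $C$ is central, and it is divisible by Lemma 5.1.

The same holds for $C'$. The torsion subgroup of a divisible abelian group is divisible, so $C'$ is torsion-free by Lemma 5.3.

Let $D=\ker\rho$. It is discrete, because $\rho$ is a local diffeomorphism. We have $D\subseteq C$, and $\rho$ maps the divisible group $C$ into the torsion-free group $C'$. Therefore $D$ is divisible.

Apply Lemma 5.2 to $\pi_1(G)\le\widetilde G$. If $x^m=d$ with $m\geq 1$, then $\|\lambda(x)\|\le\|\lambda(d)\|$. So the roots of $d$ of all orders form a bounded set, and only finitely many of them lie in $D$. For $d=e$, this says that the divisible torsion subgroup of $D$ is finite, hence trivial. Any $d\ne e$ in $D$ would then have distinct $m$-th roots in $D$ for distinct $m$, which is impossible. So $\rho$ is injective.

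Choose a connected open semialgebraic neighbourhood $X_0$ of $e$ in $\widetilde G$ that maps onto $G$ and contains generators of $\pi_1(G)$. Then $\widetilde G=\langle X_0\rangle$. The set $X=\rho(X_0)$ satisfies $\operatorname{Ad}(X)=Q$, so $XZ(\widetilde H)=\widetilde H$. Hence $\rho$ is an isomorphism onto the full subgroup $W=\langle X\rangle$.

Finally, $\widetilde H=WC'$ and $W\cap C'=\rho(C)$. So $W$ is normal and $\widetilde H/W\cong C'/\rho(C)$. This is the quotient of a $\mathbb Q$-vector space by a divisible subgroup. ∎

Together with Theorem C(1), this proves the existence assertion of **Theorem A(1)**, and so answers Barriga's question.

## 6. Lattices and the classification

Over a sufficiently saturated $R$, a semialgebraic subset of an abelian ls group is *generic* if countably many of its translates cover the group. We use two published results in that setting.

- **[BEP, main theorem].** If $X$ is a semialgebraic subset of an abelian semialgebraic group, then $\langle X\rangle$ contains a generic set.
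- **[EP1, EP2]; see [BEP, Fact 1.3].** A connected abelian semialgebraically generated group with a generic set has a lattice isomorphic to some $\mathbb Z^k$.

**Proposition 6.1.** *Let $A$ be an abelian semialgebraically generated ls group over any $R$, not necessarily connected. There is a homomorphism $\lambda:A\to\mathbb R^k$, whose image spans $\mathbb R^k$, such that a subset of $A$ is bounded exactly when its image is bounded.*

*The lattices of $A$ are exactly the subgroups that $\lambda$ maps, with finite kernel, onto a lattice of $\mathbb R^k$. In particular $A$ has a lattice.*

*Proof.* The description of lattices follows directly from the properties of $\lambda$. To obtain a lattice, take the subgroup generated by $k$ elements whose images form a basis.

It suffices to construct $\lambda$ over a sufficiently saturated extension of $R$. We can then restrict it to $A$ and replace the target by the span of the image. So assume that $R$ is sufficiently saturated. By Lemma 5.2, it is enough to find one finitely generated lattice.

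We first reduce to the connected case, as in [BEP]. Let $X_1,\dots,X_r$ be the components of a semialgebraic generating set, and choose $a_i\in X_i$. Put $Y=\bigcup_i(X_i-a_i)$ and $A_0=\langle Y\rangle$. Then $A_0$ is connected and $A/A_0$ is finitely generated. By saturation, every bounded subset of $A$ lies in finitely many translates of a bounded subset of $A_0$. So a finitely generated lattice of $A_0$ extends to one of $A$: adjoin lifts of a basis of a free subgroup of finite index in $A/A_0$.

It remains to find a generic set in $A_0$. Theorem C(1) gives a morphism $f:\widetilde A_0\to H(R)^0$ with invertible differential. Its kernel is discrete, hence countable. Its image is abelian and Zariski dense, so $H$ is commutative.

Choose a semialgebraic $Y'\subseteq\widetilde A_0$ projecting onto $Y$. By [BEP], $\langle f(Y')\rangle$ has a generic set. This set lies in $f(P)$ for some semialgebraic $P\subseteq\langle Y'\rangle$. As $\ker f$ is countable, $P$ is generic in $\langle Y'\rangle$. Its projection is generic in $A_0$. ∎

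**Proof of Theorem C(2).** Suppose $U$ covers a semialgebraic group, with kernel $\Gamma$. Then $U=S\Gamma$ with $S$ semialgebraic and $\Gamma$ central and finitely generated. The set $S$, together with generators of $\Gamma$, generates $U$ as an ls group.

Conversely, choose a symmetric semialgebraic generating set $X\ni e$ with $U=XZ(U)$. The centre $Z=\ker\operatorname{Ad}$ is an ls group, presented by the sets $Z\cap U_m$. Put $Y=Z\cap X^3$. Then $X^2\subseteq XY$, and by induction $X^m\subseteq XY^{m-1}$. It follows that $Z\cap X^m\subseteq Y^m$.

So $Z$ is semialgebraically generated, and it has a lattice by Proposition 6.1. Since $U=XZ$, the lattices of $Z$ are exactly the central lattices of $U$. ∎

**Proof of Theorem C(3).** The group $\widetilde U$ is abelian. Given $d\in\widetilde U$, choose a connected open semialgebraic set $X$ containing $e$ and $d$. By part (2), $\langle X\rangle$ covers an abelian semialgebraic group $G$. So there is a covering $\widetilde G\to\langle X\rangle$.

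By Lemma 5.1, $d$ has roots of all orders. By Proposition 5.4, the composite $\widetilde G\to\langle X\rangle\to\widetilde H$ is injective, so $\rho(d)=e$ implies $d=e$. Thus $\rho$ is injective, and $\widetilde U$ and $U$ are divisible. ∎

**Proof of Theorem A.** Let $W=\langle X\rangle\le\widetilde H$ be full. It is connected, and $W=XZ(W)$. By Theorem C(2), it covers a semialgebraic group $G$. By Proposition 5.4, the composite $\widetilde G\to W\to\widetilde H$ is injective. So the covering $\widetilde G\to W$ is an isomorphism, and Proposition 5.4 gives the rest of (2).

For (3), apply Proposition 6.1 to $Z(W)$, as in the proof of Theorem C(2).

For (4), an $F$ with the stated properties restricts to a morphism $W_1\to W_2$, which descends to the quotients. Conversely, a semialgebraic homomorphism of the quotients lifts to a morphism $f:W_1\to W_2$ with $f(\Gamma_1)\subseteq\Gamma_2$. Apply Theorem 4.1 to $U=\widetilde H_1$ and the germ of $f$, projected to $H_2(R)$. This gives a morphism $F:\widetilde H_1\to\widetilde H_2$ with the same differential as $f$. Hence $F|_{W_1}=f$, and $F$ is algebraic by Proposition 4.2.

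Applied to two presentations of the same group, this argument and Proposition 4.2 give the uniqueness in (1). ∎

## 7. Definably compact groups

**Lemma 7.1.** *Let $T$ be a connected, definably compact, abelian semialgebraic group. If a semialgebraic set $Y\subseteq T$ contains all torsion points, then $T=Y+Y-Y$.*

*Proof.* Each $T[m]$ is finite, so we may pass to a sufficiently saturated extension of $R$. By [BOPP], $T^{00}$ is divisible, and $T/T^{00}$ with the logic topology is a compact connected abelian Lie group. Let $\pi$ be the quotient map.

By divisibility, torsion points of $T/T^{00}$ lift to torsion points of $T$. So the closed set $\pi(Y)$ is dense, and $T=Y+T^{00}$.

Compact domination [HP3, §8] says that $\pi(Y)\cap\pi(T\setminus Y)$ has Haar measure zero. Hence $Y$ contains a coset of $T^{00}$, and $T^{00}\subseteq Y-Y$. ∎

**Proof of Theorem B.** Put $G_1=W_1/\Gamma_1$ and $T=Z(G_1)^0$. Let $j:\widetilde T\to W_1$ lift the inclusion, and let $\gamma_1,\dots,\gamma_r$ generate $\pi_1(T)$. The set
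$$P=\sum_i(\mathbb Q\cap[0,1])\,\gamma_i\subseteq\widetilde T$$
is bounded by Lemma 5.2, and it maps onto the torsion subgroup of $T$.

We claim that $Fj(P)$ is a bounded subset of $W_2$. Let $y=Fj(\tfrac lm\gamma_i)$ with $0\le l\le m$. Then $y^m=Fj(\gamma_i)^l\in\Gamma_2$. Since $\widetilde H_2/W_2$ is torsion-free, $y\in W_2$. Lemma 5.2, applied to $\Gamma_2\le W_2$, gives $\|\lambda(y)\|\le\|\lambda(Fj(\gamma_i))\|$. So $Fj(P)$ is a product of $r$ bounded subsets of $W_2$, as claimed.

Choose semialgebraic sets $Y_1\supseteq P$ in $\widetilde T$ and $Y_2\supseteq Fj(P)$ in $W_2$. The set $Y=Y_1\cap(Fj)^{-1}(Y_2)$ is semialgebraic and contains $P$. By Lemma 7.1, $Y+Y-Y$ maps onto $T$.

Let $B_i$ be the set of commutators of $\widetilde H_i$. Since $\widetilde H_i=X_iZ(\widetilde H_i)$, it consists of the commutators of elements of $X_i$. So $B_i$ is a bounded subset of $W_i$. Also $F(B_1)\subseteq B_2$.

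By [HPP, Corollary 6.4], applied over a saturated extension, the derived group of $G_1$ is definable and $G_1=T\cdot[G_1,G_1]$. By compactness there is an $m$ such that each element of $G_1$ is a product of an element of $T$ and $m$ commutators. This statement descends to $R$.

Therefore $S=j(Y+Y-Y)B_1^m$ satisfies $S\Gamma_1=W_1$, and $F(S)$ is bounded in $W_2$. The set $X_1$ lies in finitely many $S\gamma$ with $\gamma\in\Gamma_1$. So $F(X_1)$ is bounded in $W_2$.

For the last assertion, take $F=\mathrm{id}$ and $\Gamma_1=\Gamma_2=\Gamma$. We obtain an injective semialgebraic homomorphism $W_1/\Gamma\to W_2/\Gamma$ with open image. It is an isomorphism. ∎

## 8. Nash groups over the reals

**Proof of Theorem D.** Over $\mathbb R$, a full subgroup equals $\widetilde H$ as a set, and all compact sets are bounded in it. By Theorem 4.1 and Proposition 5.4, the first condition holds exactly when $\Gamma$ is a central lattice of some full subgroup $W$.

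Write $p:\widetilde H\to G'=H(\mathbb R)^0$ for the covering, and put $E=(Z(H)\cap[H,H])^0(\mathbb R)$. By Lemma 5.3, $E$ is a vector group, so we also view it inside $\widetilde H$.

*Necessity.* Let $G=W/\Gamma$. By repeated use of [PS, Theorem 1.2], $Z(G)$ has a torsion-free semialgebraic subgroup $N_G$ with compact quotient. This vector group lifts isomorphically to a central semialgebraic subgroup $N\le W$. The group $N\cap\ker p$ is finite, hence trivial, so $N$ embeds in $Z(H)(\mathbb R)$.

We have $\Gamma\cap N=\{e\}$. The preimage $\Gamma N$ of $N_G$ is closed, with identity component $N$. The quotient $Z(\widetilde H)/\Gamma N=Z(G)/N_G$ is compact. It remains to show that $E\subseteq N$.

The derived group of a connected linear semialgebraic group is semialgebraic over any real closed field [Ba]. By compactness it has finite commutator width. Apply this to $H_{\rm aff}(\mathbb R)^0$, whose derived group is $[H,H](\mathbb R)^0$. We get $E\subseteq B^m\ker p$ for some $m$, where $B$ is the set of commutators of $\widetilde H$. As in §7, $B$ is bounded in $W$. Only finitely many elements of $\ker p$ are needed, because $E$ and $B^m$ are bounded in $\widetilde H$. So $E$ is bounded in $W$.

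The map $E\to Z(G)/N_G$ is therefore semialgebraic. Its kernel is closed with finitely many components, so it is a linear subspace. Its image is closed, hence a compact vector group, hence trivial. Thus $E\subseteq\Gamma N$, and $E\subseteq N$ by connectedness.

*Sufficiency.* In a connected commutative linear algebraic group over $\mathbb R$, every algebraic subgroup has a connected complement up to finite intersection. Choose such a complement to the image of $Z(H)\cap H_{\rm aff}$ in $H_{\rm aff}/[H,H]$, and let $L$ be its preimage. Then $L$ is normal, $LZ(H)=H$, and $(L\cap Z(H))^0(\mathbb R)=E$.

Put $J=L(\mathbb R)^0N\le G'$. Then $G'=JZ(G')$, and $N$ has finite index in $J\cap Z(G')$. So the map $Z(G')/N\to G'/J$ is proper.

Take a semialgebraic lift of $J$ to $\widetilde H$. Add $N$, add paths joining all components to $e$, and multiply by a small open ball around $e$. The result is a connected open semialgebraic set $X$ whose image in $G'/J$ is relatively compact. The group $W=\langle X\rangle$ is full.

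Let $Y\subseteq Z(\widetilde H)$ be bounded in $W$. Its image in $G'/J$ is relatively compact. By properness, $Y\subseteq CN\ker p$ for some compact $C\subseteq Z(\widetilde H)$. Again only finitely many elements of $\ker p$ are needed, so $Y$ is relatively compact modulo $N$. Conversely, each such set $CN$ is bounded in $W$.

Thus the bounded subsets of $Z(W)$ are exactly those that are relatively compact modulo $N$. The hypothesis now says that $\Gamma$ is a lattice of $Z(W)$, hence of $W$. ∎

## 9. Sharpness

**The embedding in Theorem A need not be onto.** For $G=[0,1)$ with addition modulo $1$, we have $H=\mathbb G_a$ and $W=\bigcup_m(-m,m)$. This is a proper subgroup when $R$ is non-archimedean.

**Theorem B needs definable compactness.** Let $H=\mathbb G_a\times\mathbb G_m$, so that $\widetilde H=R\times R_{>0}$. The group $\Gamma$ generated by $(1,2)$ is a lattice in both
$$\langle R\times(\tfrac12,2)\rangle\qquad\text{and}\qquad\langle(-1,1)\times R_{>0}\rangle .$$
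Every algebraic automorphism of $\widetilde H$ preserves $R\times\{1\}$, which is a bounded subset of the first group but not of the second. By Theorem A(4), the two quotients are not isomorphic.

**Theorem C(1) cannot be improved to an embedding.** Let $\varepsilon>0$ be infinitesimal. Write $SU_2(R)$ as the unit quaternions $z+wj$ with $z,w\in R[i]$. The sets $\{|w|<m\varepsilon\}$ present a connected open ls subgroup $U$. Each is a solid torus retracting onto the circle $w=0$, so $\pi_1(U)=\mathbb Z$.

Let $\rho:\widetilde U\to\widetilde H$ have invertible differential. By Theorem 4.1 and Proposition 4.2, $H$ is isogenous to $SU_2$, so $\widetilde H\cong SU_2(R)$. Then $\rho$ maps the infinite central subgroup $\pi_1(U)$ into $\ker\operatorname{Ad}=\{\pm1\}$. So $\rho$ is not injective.
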